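\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\thesection:\arabic{theorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\unf}{\mathrm{unf}}
\newcommand{\parent}{\operatorname{par}}
\newcommand{\tame}{\operatorname{tame}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\sh}{\mathbf a}

\title{Anti-Foundation in Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aczel's anti-foundation axiom says that every graph depicts a system of sets in
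exactly one way. In homotopy type theory, models of this axiom are given by
terminal coalgebras for the powerset functor $P^0$ of a univalent universe.
There is a similar functor $P^n$, and a similar axiom, at every homotopy level.

Gylterud, Stenholm and Veltri (2026) constructed the terminal coalgebra of $P^0$
from propositional resizing. They asked whether the higher functors have
terminal coalgebras, and whether resizing can be avoided. We answer both
questions. Given resizing, every $P^n$ has a terminal coalgebra, which is a
subtype of the type of non-wellfounded multisets. Without resizing there is no
finite $n$ for which its existence is provable, even from countable choice.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims: to construct models of anti-foundation at every finite
homotopy level, and to show that these models cannot be constructed in
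predicative homotopy type theory. We begin with the models which are already
known, and the questions they leave open.

The anti-foundation axiom of Aczel (1988) provides unique solutions to circular
equations between sets, such as $a=\{a\}$. In other words, it says that the sets
form a terminal coalgebra for the powerset functor. There are three familiar
ways to approach such a structure.

The first, due to Aczel (1988) and Aczel and Mendler (1989), is to collect all
graphs and divide by the largest bisimulation. This is impredicative, since the
largest bisimulation is defined as the union of all bisimulations.

The second is the model of Lindstr\"om (1989) in Martin-L\"of type theory. It is
predicative, but it is a setoid, so equality of sets is not the identity type.

The third is to look for the sets among the multisets. Gylterud (2016) observed
that, over a univalent universe, the trees of Aczel (1978) are multisets.
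Membership $z\in x$ is a type of occurrences, and an identification $x=y$ is a
family of equivalences $(z\in x)\simeq(z\in y)$. The wellfounded sets then form
a subtype, which inherits the correct identity type (Gylterud 2018). Gylterud,
Stenholm and Veltri (2026) dualise this construction, and select the
non-wellfounded multisets which are hereditarily free of repetitions. As in the
classical work of D'Agostino and Visser (2002), the result satisfies Scott's
anti-foundation axiom instead of Aczel's. It is a fixed point of the powerset
functor, but not the terminal one.

Between sets and arbitrary multisets lie the multisets whose types of
occurrences are $(n-1)$-types. They are governed by a functor $P^n$, where $P^0$
is the powerset functor (Gylterud and Stenholm 2026). Gylterud, Stenholm and
Veltri formulate an anti-foundation axiom $n$-AFA at each level, and show that
terminal coalgebras of $P^n$ satisfy it. Among the finite levels they obtain
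such a coalgebra only for $n=0$, by the first method, and assuming propositional
resizing. In their Section~7 they ask whether this assumption can be removed or
the statement is independent, and whether resizing gives terminal coalgebras for
all $n$. A related doubt was raised for constructive set theory by van den Berg
(2013, Section~3), who suspected that bisimilarity cannot be shown there to have
a small truth value.

We prove that resizing gives a terminal coalgebra for every $P^n$
(Theorem~\ref{terminal}). The new difficulty for $n>0$ is that homomorphisms
form a higher type, which must be made contractible. The terminal coalgebra
therefore needs exactly the right symmetries, in every dimension. Our solution
is to use a quotient only for removing redundant occurrences, and to take all
identifications from the multisets. For $n=0$ this resembles the description of
a final coalgebra by strongly extensional trees in Worrell (2005).

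We then prove that, without resizing, the existence of a terminal coalgebra is
independent, for every $n$ (Theorem~\ref{independence}). A terminal coalgebra
makes a certain coinductive subset of an abelian group small, and we construct a
univalent universe for which this fails.

\section{Notation and background}

Sections 3 and 4 are written in informal type theory, following the book
\emph{Homotopy Type Theory} (Univalent Foundations Program 2013). We have a
hierarchy of univalent universes, of which the first three are called
$U$, $\Type$ and $\Type'$. Each contains $0$, $1$ and $\mathbb N$, and is closed
under $\Sigma$, $\Pi$, $+$, identity types, W-types, pushouts and truncations.
Universes are understood \`a la Tarski, and closure is meant up to equivalence.
We call this theory \emph{predicative homotopy type theory}.

A type is \emph{small} if it is equivalent to a type in $U$. By univalence, this
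is a mere proposition. \emph{Propositional resizing} says that every mere
proposition, in any universe, is small. Results which use it carry the label
(PR). The symbols $\exists$ and $\vee$ are truncated, and $=$ is the identity
type.

Throughout, $n$ is a natural number. To save indices, we call a map
\emph{connected} if it is $(n-1)$-connected, and \emph{truncated} if it is
$(n-1)$-truncated. We write $\|A\|$ for $\|A\|_{n-1}$. For $n=0$ these are the
surjections, the embeddings and the propositional truncation. We will use the
following standard facts (see Sections 7.5 and 7.6 and Lemma 8.6.1 of the book).

\begin{itemize}
\item[(F1)] Every map factors as a connected map followed by a truncated map.
Connected maps lift against truncated maps, and a map which is both is an
equivalence.
\item[(F2)] Both classes are closed under composition. Connected maps are stable
under pushout. If $m$ and $m\circ a$ are truncated, then so is $a$.
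\item[(F3)] A fibrewise map is connected if and only if its total map is. A
connected map $A\to B$ induces an equivalence $\|A\|\simeq\|B\|$. The converse
holds if $B$ is an $(n-1)$-type.
\item[(F4)] If $q:A\to B$ is connected and $C$ is an $n$-type, then
precomposition with $q$ is an embedding $(B\to C)\to(A\to C)$.
\end{itemize}

We also use a theorem of Rijke (2017): if $A$ is small, $A\to B$ is surjective,
and the identity types of $B$ are small, then $B$ is small. The following
consequence is a case of an argument of Christensen (2024).

\begin{lemma}\label{size}
(PR) Let $k\geq-1$, let $B$ be a $k$-type, and let $e:A\to B$ be
$(k-1)$-connected. If $A$ is small, then so is $B$. The same holds with $\Type$
in place of $U$.
\end{lemma}
\begin{proof}
By induction on $k$. The case $k=-1$ is resizing. For $k\geq0$, each map
$(a=a')\to(e\,a=e\,a')$ is $(k-2)$-connected, and its codomain is a
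$(k-1)$-type. Hence the codomain is small. Since $e$ is surjective, all identity
types of $B$ are small, and Rijke's theorem applies.
\end{proof}

\section{The model}

In this section we recall the non-wellfounded multisets, describe homomorphisms
of coalgebras in terms of occurrences, and locate the terminal coalgebra of
$P^n$ among the multisets.

\subsection{Multisets and graphs}

\begin{definition}
We define
\begin{align*}
&P^\infty,\ P^n:\Type\to\Type\\
&P^\infty X:=\sum_{A:U}(A\to X)\\
&P^nX:=\sum_{A:U}\ \sum_{a:A\to X}(a\text{ is truncated}).
\end{align*}
\end{definition}

The initial algebra of $P^\infty$ is the type of iterative multisets of Gylterud
(2016). Since $P^\infty$ is polynomial, it also has a terminal coalgebra
(Ahrens, Capriotti and Spadotti 2015). We denote it by $M:\Type$, and call its
elements \emph{non-wellfounded multisets}.

\begin{definition}
A \emph{graph} is a type $X:\Type$ with a relation ${\in}:X\to X\to\Type$. For
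$x:X$ we let
\[\bar x:=\sum_{y:X}y\in x.\]
The graph is \emph{$U$-like} if every $\bar x$ is small. It is an
\emph{$n$-graph} if $X$ is an $n$-type and every $y\in x$ is an $(n-1)$-type.
\end{definition}

Taking fibres identifies $P^\infty X$ with the type of families $X\to\Type$
whose total space is small. Thus a $P^\infty$-coalgebra is a $U$-like graph. A
$P^n$-coalgebra is a $U$-like graph in which every $y\in x$ is an $(n-1)$-type.

\begin{definition}
Let $QY$ be the type of families of $(n-1)$-types in $\Type$, indexed by $Y$.
Given $f:X\to Y$, define
\begin{align*}
&f_!:(X\to\Type)\to QY\\
&f_!\,m\,z:=\Big\|\sum_{y:X}m\,y\times(f\,y=z)\Big\|.
\end{align*}
\end{definition}

The type $QY$ is an $n$-type. We have $g_!(f_!\,m)=(g\circ f)_!\,m$, since a
truncation inside a truncated sum can be dropped.

The functor $P^n$ acts on $f$ by sending $(A,a)$ to the truncated part of the
factorisation of $f\circ a$, provided that its domain is small. In terms of
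fibres, $P^nY$ is a subtype of $QY$, and this action is $f_!$. Hence the type of
\emph{homomorphisms} between $P^n$-coalgebras $X$ and $Y$ is
\begin{equation}\label{hom}
\sum_{f:X\to Y}\ \prod_{x:X}\ f_!(-\in x)=(-\in f\,x).
\end{equation}
This expression needs no smallness proviso, and we take it as the definition. A
$P^n$-coalgebra $Y$ is \emph{terminal} if \eqref{hom} is contractible for every
$P^n$-coalgebra $X$.

\subsection{Extensionality}

Extensionality for multisets turns the identifications in \eqref{hom} into maps
of occurrences. This will let us compose homomorphisms for $P^n$ with
homomorphisms for $P^\infty$.

\begin{definition}
A \emph{morphism} of graphs is a function $f:X\to Y$ together with
\[f_1:\prod_{x,y:X}(y\in x\to f\,y\in f\,x).\]
It induces maps $\bar f_x:\bar x\to\overline{f\,x}$. It is a \emph{covering} if
all these maps are equivalences, and an \emph{$n$-morphism} if they are all
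connected.
\end{definition}

Both conditions are mere propositions, and both are preserved by composition.
Every covering is an $n$-morphism. An identification $f=g$ of morphisms consists
of a homotopy $p:f\sim g$ and, for each $e:y\in x$, a path to $g_1\,e$ from the
transport of $f_1\,e$ along $p_x$ and $p_y$.

\begin{lemma}\label{ext}
Let $X$ and $Y$ be graphs, where the membership types of $Y$ are $(n-1)$-types.
For any function $f:X\to Y$, the type $\prod_x f_!(-\in x)=(-\in f\,x)$ is
equivalent to the type of those $f_1$ which make $f$ an $n$-morphism.
\end{lemma}
\begin{proof}
Fix $x$, and let $A\,z:=\sum_y(y\in x)\times(f\,y=z)$. Then
\begin{align*}
&\big(f_!(-\in x)=(-\in f\,x)\big)\\
\text{Univalence}\qquad&\simeq\prod_{z:Y}\big(\|A\,z\|\simeq(z\in f\,x)\big)\\
\text{(F3)}\qquad&\simeq\prod_{z:Y}\ \sum_{\varphi:A\,z\to z\in f\,x}
   (\varphi\text{ is connected})\\
\text{Path induction, (F3)}\qquad&\simeq
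   \sum_{f_1:\prod_y(y\in x\to f\,y\in f\,x)}(\bar f_x\text{ is connected}).
\end{align*}
Now take the product over $x$.
\end{proof}

\begin{remark}\label{unfolding}
Without truncations, this computation is the lemma on fibres which underlies the
extensionality theorem of Gylterud (2016). It shows that the homomorphisms of
$P^\infty$-coalgebras are the coverings. So for each $U$-like graph $X$, the
type of coverings $X\to M$ is contractible. We write $\unf_X$ for its element.
\end{remark}

\subsection{Graph constructions}

\begin{lemma}\label{trunc}
For any graph $X$, the type $\|X\|_n$ has the structure of an $n$-graph such
that $t:X\to\|X\|_n$ is an $n$-morphism.
\end{lemma}
\begin{proof}
The function $x\mapsto t_!(-\in x)$ takes values in the $n$-type $Q\|X\|_n$, so
it extends along $t$. Apply Lemma~\ref{ext}.
\end{proof}

\begin{lemma}\label{coeq}
Given $n$-morphisms $f,g:X\to Z$, we can construct an $n$-graph $Y$, a
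surjective $n$-morphism $j:Z\to Y$, and an identification of morphisms
$j\circ f=j\circ g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{trunc} it suffices to construct any graph $Y$ with such a $j$. Let
$j:Z\to Y$ be the homotopy coequaliser of the underlying functions, with paths
$p_x:j(f\,x)=j(g\,x)$. For $x:X$, $z:Z$ and $w:Y$, put
\[C\,x\,w:=(j\circ f)_!(-\in x)\,w,\qquad D\,z\,w:=j_!(-\in z)\,w,\]
and define
\begin{align*}
&\varphi:C\,x\,w\to D\,(f\,x)\,w&&\varphi\,|y,e,r|:=|f\,y,\ f_1\,e,\ r|\\
&\psi:C\,x\,w\to D\,(g\,x)\,w&&\psi\,|y,e,r|:=|g\,y,\ g_1\,e,\ p_y^{-1}\cdot r|.
\end{align*}
Before truncation, the total maps of $\varphi$ and $\psi$ over $w$ are
equivalent to $\bar f_x$ and $\bar g_x$. So $\varphi$ and $\psi$ are
equivalences, by (F3).

By recursion on $Y$ and univalence, define membership in $Y$ so that
$w\in j\,z$ is $D\,z\,w$, and transport along $p_x$ on the right of $\in$ is
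$\psi\circ\varphi^{-1}$. By Lemma~\ref{ext}, $j$ is an $n$-morphism, with
$j_1\,e=|z',e,\refl|$ for $e:z'\in z$.

Now let $e:y\in x$. We have $j_1(f_1\,e)=\varphi\,|y,e,\refl|$. Transport along
$p_x$ takes this to $|g\,y,g_1\,e,p_y^{-1}|$. Transport along $p_y$ then gives
\[|g\,y,\ g_1\,e,\ p_y^{-1}\cdot p_y|=j_1(g_1\,e).\]
Thus $p$ extends to an identification of morphisms.
\end{proof}

\begin{lemma}\label{factor}
Let $f:X\to Y$ be an $n$-morphism into an $n$-graph. Factor the underlying
function as $m\circ e$, with $e:X\to Z$ connected and $m:Z\to Y$ truncated. Then
$Z$ has the structure of an $n$-graph such that $e$ is an $n$-morphism.
\end{lemma}
\begin{proof}
Since $m$ is truncated and $Y$ is an $n$-type, $Z$ is an $n$-type.

View the elements of $QZ$ and $QY$ as truncated maps into $Z$ and $Y$. By (F2),
$m_!:QZ\to QY$ is then composition with $m$. Its fibre over $b:B\to Y$ is the
type of lifts of $b$ along $m$, since every such lift is truncated. This is a
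product of fibres of $m$. Hence $m_!$ is truncated.

For every $x:X$ we have
\[m_!\big(e_!(-\in x)\big)=f_!(-\in x)=\big(-\in m(e\,x)\big).\]
This is a lifting problem of $e$ against $m_!$. By (F1) there is
$\zeta:Z\to QZ$ with $\zeta(e\,x)=e_!(-\in x)$. Use $\zeta$ as membership on
$Z$, and apply Lemma~\ref{ext}.
\end{proof}

\begin{lemma}\label{cover}
An $n$-morphism $f:X\to Y$ between $n$-graphs, whose underlying function is
truncated, is a covering.
\end{lemma}
\begin{proof}
The composite $\bar x\to X\to Y$ and the projection $\overline{f\,x}\to Y$ are
truncated. By (F2), so is $\bar f_x$. It is also connected, and hence an
equivalence.
\end{proof}

\subsection{A model of anti-foundation}

We now single out the graphs in which no occurrences can be merged any further.

\begin{definition}
A graph is \emph{tight} if every $n$-morphism from it to an $n$-graph is a
covering.
\end{definition}

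The next proposition adapts the maximal quotient of Aczel and Mendler (1989). It
is the only step of the construction which uses resizing.

\begin{proposition}\label{quotient}
(PR) There is a tight, $U$-like $n$-graph $M'$ with an $n$-morphism
$q:M\to M'$.
\end{proposition}
\begin{proof}
Let $J:\Type'$ be the type of pairs $j=(Z_j,e_j)$, where $Z_j$ is an $n$-graph
and $e_j:M\to Z_j$ is an $n$-morphism whose underlying function is connected.
Let $W$ be the pushout of
\[M\longleftarrow J\times M\longrightarrow\sum_{j:J}Z_j.\]
The right hand map is connected, so $M\to W\to\|W\|_n$ is connected. By
Lemma~\ref{size}, $\|W\|_n$ is equivalent to a type $M':\Type$. We obtain a
connected function $q:M\to M'$, and functions $h_j:Z_j\to M'$ with
$h_j\circ e_j=q$.

\textbf{Step 1.} We define membership on $M'$. Since $QM'$ is an $n$-type, it
suffices to give a function $W\to QM'$. Send $x:M$ to $q_!(-\in x)$, and send
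$z:Z_j$ to $(h_j)_!(-\in z)$. The path required by the pushout is
\[(h_j)_!(-\in e_j\,x)=(h_j)_!\big((e_j)_!(-\in x)\big)=q_!(-\in x).\]
So $M'$ is an $n$-graph, and $q$ is an $n$-morphism by Lemma~\ref{ext}.

\textbf{Step 2.} For $x:M$, the map $\bar q_x$ is a connected map from a small
type to an $n$-type. So $\overline{q\,x}$ is small, by Lemma~\ref{size}. Since
$q$ is surjective, $M'$ is $U$-like.

\textbf{Step 3.} Let $f:M'\to Y$ be an $n$-morphism into an $n$-graph. Factor it
through $e:M'\to Z$ as in Lemma~\ref{factor}. Then $(Z,e\circ q)$ belongs to
$J$, so there is a function $h:Z\to M'$ with $h\circ e\circ q=q$. Applying (F4)
to $q$ gives $h\circ e=\mathrm{id}$. Applying it to $e\circ q$ gives
$e\circ h=\mathrm{id}$. Thus $e$ is an equivalence, and the function $f$ is
truncated. By Lemma~\ref{cover}, $f$ is a covering.
\end{proof}

The graph $M'$ has the right occurrences. To obtain the right identity types, we
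unfold it back into the multisets.

\begin{definition}
(PR) We define
\begin{align*}
&T:\Type\\
&T:=\sum_{x:M}\exists_{y:M'}\ \unf_{M'}\,y=x,
\end{align*}
with membership inherited from $M$.
\end{definition}

Since $\unf_{M'}$ is a covering, each member of an element of $T$ lies in $T$.
Hence $T$ is $U$-like, the inclusion $i:T\to M$ is a covering, and $\unf_{M'}$
restricts to a surjective covering $v:M'\to T$.

\subsection{Terminality}

\begin{lemma}\label{retract}
(PR) Let $j:T\to Y$ be a surjective $n$-morphism into an $n$-graph. Then $j$ is
a covering, $Y$ is $U$-like, and $\unf_Y\circ j=i$ as morphisms.
\end{lemma}
\begin{proof}
Since $M'$ is tight, $j\circ v$ is a covering. Since $v$ is a surjective
covering, it follows that $j$ is a covering. As $j$ is surjective, $Y$ is then
$U$-like. Both $\unf_Y\circ j$ and $i$ are coverings $T\to M$, so they are equal
by Remark~\ref{unfolding}.
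\end{proof}

\begin{theorem}\label{terminal}
(PR) The graph $T$ is a $U$-like $n$-graph, and for every $U$-like graph $X$ the
type of $n$-morphisms $X\to T$ is contractible. In particular, $T$ is a terminal
coalgebra for $P^n$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{retract} to the $n$-morphism $t:T\to\|T\|_n$ of
Lemma~\ref{trunc}. The embedding $i$ factors through $t$, so each identity type
$x=y$ of $T$ is a retract of $t\,x=t\,y$. Hence $T$ is an $n$-type, and the
function $t$ is an equivalence. As $t$ is a covering, it also induces
equivalences of membership types. So $T$ is an $n$-graph.

For $U$-like $X$, the composite $v\circ q\circ\unf_X$ is an $n$-morphism
$X\to T$.

Given two $n$-morphisms $f,g:X\to T$, let $j:T\to Y$ be as in Lemma~\ref{coeq}.
By Lemma~\ref{retract} we have identifications of morphisms
\[i\circ f=\unf_Y\circ j\circ f=\unf_Y\circ j\circ g=i\circ g.\]
The morphisms $X\to T$ form a subtype of the morphisms $X\to M$, so $f=g$. The
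type of $n$-morphisms is therefore an inhabited mere proposition. The last claim
follows by Lemma~\ref{ext}.
\end{proof}

\begin{remark}
By Lemma~\ref{size}, resizing makes $P^n$ act on all functions between
$n$-types. Lambek's argument therefore shows that $T\simeq P^nT$. Gylterud,
Stenholm and Veltri (2026, Section~4) prove that terminal coalgebras of $P^n$
satisfy $n$-AFA, so each of these axioms now has a model.
\end{remark}

\begin{example}
\textbf{The multiset which contains itself twice.} Consider the graph with one
vertex and membership type $2$. It unfolds to the multiset $b=\{b,b\}$. Every
function from $1$ to an $n$-type is truncated. So for $n\geq1$ the $n$-morphism
from this graph to $T$ is a covering, by Lemma~\ref{cover}, and $b$ lies in $T$.
For $n=0$ the two occurrences are merged, and the vertex is sent to $a=\{a\}$.
\end{example}

\section{Coinductive aspects of terminal coalgebras}

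From now on we do not assume resizing. In this section we extract from a
terminal coalgebra, at any level, one and the same statement about abelian
groups.

\subsection{Serial subsets}

\begin{definition}
A \emph{linear relation} is an abelian group $G$ with a subgroup
$R\subseteq G\times G$. A subset $Z\subseteq G$ is \emph{serial} if
\[\prod_{g\in Z}\exists_{g'\in Z}\ (g,g')\in R.\]
We consider the following principle.
\begin{itemize}
\item[$\mathtt{(GS)}$] Every small linear relation has a greatest small serial
subset.
\end{itemize}
\end{definition}

For instance, if $R$ consists of the pairs $(2g,g)$, then $\mathtt{(GS)}$ asks
for the largest $2$-divisible subgroup of $G$. Note that the subgroup generated
by a small serial subset is again small and serial.

\subsection{Linear relations as graphs}

We use the Eilenberg--Mac Lane types $K(G,n)$. These are small, pointed,
$(n-1)$-connected $n$-types with $\pi_n=G$, and they are functorial in $G$
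(Licata and Finster 2014; Buchholtz, van Doorn and Rijke 2018). We let $K(G,0)$
be $G$, pointed at $0$. The kernel of a map of pointed sets is the preimage of
the base point.

\begin{proposition}\label{gs}
If $P^n$ has a terminal coalgebra, then $\mathtt{(GS)}$ holds.
\end{proposition}
\begin{proof}
For a graph $X$, let $EX:=\sum_{x:X}\bar x$, and let $\sigma,\tau:EX\to X$ send
an occurrence of $y$ in $x$ to $x$ and $y$ respectively. By (F3), a morphism
$X\to Y$ is an $n$-morphism if and only if
\begin{equation}\label{gap}
EX\to X\times_Y EY
\end{equation}
is connected, where the pullback is formed along $\sigma$.

Let $(G,R)$ be a small linear relation. Make $X:=K(G,n)$ into a graph with
$EX\simeq K(R,n)$, where $\sigma$ and $\tau$ come from the two projections. The
membership types are the fibres of $K(R,n)\to X\times X$. They are
$(n-1)$-types, because $R\to G\times G$ is injective. So $X$ is a
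$P^n$-coalgebra.

Let $T$ be a terminal coalgebra, and $f:X\to T$ the unique $n$-morphism. Point
$T$ and $ET$ by the images of the base points. Let $Z\subseteq G$ be the kernel
of $\pi_nf$.

\textbf{Step 1.} $Z$ is small. Add to $X$ a new vertex, in which each old vertex
occurs exactly once. The $n$-morphism from the enlarged graph to $T$ restricts
to $f$, by uniqueness. If $w:T$ is the image of the new vertex, then $f$ factors
as $X\to\bar w\to T$. The second map is truncated, and hence injective on
$\pi_n$. So $Z$ is the kernel of $G\to\pi_n\bar w$, and $\bar w$ is small.

\textbf{Step 2.} $Z$ is serial. Let $g\in Z$. Since $\Omega^n$ preserves
pullbacks, there exists an element of $\pi_n(X\times_TET)$ whose projections are
$g$ and the base point. The connected map \eqref{gap} is surjective on $\pi_n$,
so this element lifts to $\pi_nEX=R$. The lift has the form $(g,g')$, and its
image in $\pi_nET$ is trivial. Applying $\tau$ shows that $g'\in Z$.

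\textbf{Step 3.} $Z$ contains every small serial subgroup $H$. Let $R'$ be the
image of $R$ in $(G/H)^2$, and let $X'$ be the graph of $(G/H,R')$. We claim
that
\[R\to G\times_{G/H}R'\]
is surjective. An element of the codomain is given by $g\in G$ and $(a,a')\in R$
with $g-a\in H$. There exists $h\in H$ with $(g-a,h)\in R$, and then $(g,a'+h)$
is a preimage.

Since $G\to G/H$ is surjective, the long exact sequence shows that
$X\times_{X'}EX'$ is $K(G\times_{G/H}R',n)$. A surjection of abelian groups
induces a connected map on $K(-,n)$. So the quotient $X\to X'$ is an
$n$-morphism. By terminality, $f$ factors through it, and hence $H\subseteq Z$.
\end{proof}

\section{A universe without terminal coalgebras}

We now construct a model of predicative homotopy type theory which does not
satisfy $\mathtt{(GS)}$. The metatheory of this section is ZFC with arbitrarily
large inaccessible cardinals. We fix one of them, $\kappa$, and refer to Lurie
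(2009) for $\infty$-toposes.

Shulman (2019) shows that every Grothendieck $\infty$-topos can be presented as
a model of type theory, in which the type formers of Section~2 have their
$\infty$-categorical meaning. For each sufficiently large inaccessible
$\lambda$, the model has a univalent universe classifying the relatively
$\lambda$-compact maps, which is closed under these type formers up to
equivalence. These universes satisfy resizing, so we will have to carve out a
smaller one.

Three ingredients of the construction have precedents. The closure properties of
bounded functors are analogous to those of small presheaves (Day and Lack 2007).
The use of wellfounded trees to keep countable choice while losing dependent
choice comes from Jensen's model (see Jech 1973, Chapter~8). Letting the sets
which exist at the root of a Kripke model be more rigid than those which appear
later is an idea from Lubarsky (2005).

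\subsection{Bounded functors}

Let $\D$ be the category of linear relations of cardinality less than $\kappa$,
with the group homomorphisms which preserve the relation. It has $\kappa$-small
colimits. Let $\B$ be the $\infty$-topos of functors from $\D$ to spaces, and
write $h^L$ for $\D(L,-)$. Objects over $h^L$ are functors on $L/\D$. Pullbacks
of representables are representable, and are given by pushouts in $\D$.

\begin{definition}
An object of $\B$ is \emph{bounded} if it lies in the closure of the
representables under $\kappa$-small colimits. A map $Y\to X$ is \emph{tame} if
its pullback along every $h^L\to X$ is bounded.
\end{definition}

\begin{lemma}\label{bounded}
Let $L$ be an object of $\D$.
\begin{enumerate}
\item Every bounded object over $h^L$ is a $\kappa$-small colimit of
representables. The bounded objects over $h^L$ are closed under $\kappa$-small
limits and under truncations.
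\item Let $A$ be bounded over $h^L$. A map $B\to A$ is tame if and only if $B$
is bounded. In this case $\Pi_AB$ and $W_AB$ are bounded, and the initial chain
of $W_AB$ converges.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Consider the functors on $L/\D$ which have $\kappa$-small values and which,
for some regular $\mu<\kappa$, preserve $\kappa$-small $\mu$-directed colimits.
They include the representables. They are closed under $\kappa$-small colimits,
$\kappa$-small limits and truncations, since we may increase $\mu$, and
$\mu$-directed colimits of spaces commute with $\mu$-small limits. It remains to
show that such a functor $X$ is a $\kappa$-small colimit of representables.

Take $\mu$ uncountable and larger than $L$. Let $X'$ be the left Kan extension
of the restriction of $X$ to objects of size less than $\mu$. Then $X'$ is a
$\kappa$-small colimit of functors represented by such objects, so it preserves
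$\mu$-directed colimits. The map $X'\to X$ is an equivalence on objects of size
less than $\mu$. Every object of $L/\D$ is a $\mu$-directed union of such
objects, so $X'\simeq X$.

2. If $B$ is bounded, then $B\to A$ is tame by part 1. The converse holds
because colimits are stable under pullback.

Write $A$ as a $\kappa$-small colimit of representables $h^{L_i}$. Then $\Pi_AB$
is the limit of the dependent products along the maps $h^{L_i}\to h^L$. Such a
product is given by precomposition with the pushout functor $L/\D\to L_i/\D$.
This functor preserves colimits, so $\Pi_AB$ is bounded by the description in
part 1.

It follows that the functor $\Phi X:=\sum_{a:A}(B_a\to X)$ preserves bounded
objects, since $\Phi X\to A$ is tame when $X$ is bounded. Every element
$a\in A(L')$ factors through one of the $h^{L_i}$. So there is a single regular
$\mu<\kappa$ such that every $B_a$ is a $\mu$-small colimit of representables.
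The fibre of $(\Phi X)(L')$ over $a$ is then a $\mu$-small limit of values of
$X$. Thus $\Phi$ preserves colimits of chains of length $\mu$. Its initial chain
converges at stage $\mu$, to a bounded object.
\end{proof}

Tameness is tested over representables, so there is a universal tame map
$\widetilde{\mathcal T}\to\mathcal T$. Here $\mathcal T(L)$ is the space of
bounded objects over $h^L$. This map is univalent.

\subsection{Grafts}

We now adjoin a serial subset to the generic linear relation, without adjoining
an infinite path through it.

\begin{definition}
A \emph{node} is a triple $c=(L,S,s)$, where $L=(G,R)$ is in $\D$, $S$ is a set
of size less than $\kappa$, and $s:S\to G$. Nodes form a category $\D^+$, whose
morphisms are pairs of maps commuting with $s$. Colimits are computed
componentwise. A node is \emph{plain} if $S$ is empty.

A \emph{forest} over $S$ is a set $N$ of size less than $\kappa$, with a
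function $\parent:N\to S\sqcup N$, such that
\begin{itemize}
\item every element of $N$ reaches $S$ after finitely many applications of
$\parent$, and
\item there is no infinite sequence $y_0,y_1,\dots$ with $\parent y_{k+1}=y_k$.
\end{itemize}
The node $c[N]$ has the group $G\oplus\mathbb Z[N]$ and the set $S\sqcup N$,
where $s$ sends each $y\in N$ to its generator. Its relation is generated by $R$
and the pairs $(s(\parent y),s\,y)$ for $y\in N$. A \emph{graft} is a morphism
isomorphic to an inclusion $c\to c[N]$.
\end{definition}

\begin{lemma}\label{grafts}\mbox{}
\begin{enumerate}
\item Grafts include the identities, and are closed under composition and
pushout.
\item Given fewer than $\kappa$ grafts out of $c$, there is a graft out of $c$
which factors through all of them.
\item If $c\to d$ is bijective on the sets $S$, then every graft out of $d$ is
the pushout of a graft out of $c$.
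\item Every graft out of a plain node is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N$ is a forest over $S$ and $N'$ is a forest over $S\sqcup N$, then
$N\sqcup N'$ is a forest over $S$. Indeed, an infinite branch would either stay
in $N$, or enter $N'$ and stay there. The pushout of $c\to c[N]$ along $c\to d$
is $d\to d[N]$, where the roots are moved along $c\to d$. This gives 1 and 3.
For 2, take the disjoint union of the forests. For 4, a forest over the empty
set is empty.
\end{proof}

By part 1, the sieves which contain a graft form a Grothendieck topology on the
opposite of $\D^+$. Let $\B^+$ be the $\infty$-topos of functors from $\D^+$ to
spaces. Let $\E\subseteq\B^+$ be the $\infty$-topos of hypercomplete sheaves,
and $\sh:\B^+\to\E$ its left exact reflection.

A map $X\to Y$ in $\B^+$ is \emph{locally surjective} if each point of each
$Y(c)$ lifts, up to homotopy, after some graft. This holds exactly when $\sh$
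takes it to an effective epimorphism. The functor $\sh$ inverts exactly the
\emph{local equivalences}, which are the maps that are locally surjective
together with all their iterated diagonals.

\begin{definition}
Let $\rho:\B\to\B^+$ be given by $(\rho X)(L,S,s):=X(L)$, and define
\begin{align*}
&F:\B\to\E\\
&F:=\sh\circ\rho.
\end{align*}
\end{definition}

Note that $\rho h^L$ is represented by the plain node $(L,\emptyset)$.

\begin{proposition}\label{preserve}
The functor $F$ preserves colimits, $\kappa$-small limits, and dependent
products along tame maps.
\end{proposition}
\begin{proof}
The functor $\rho$ preserves all limits and colimits, and $\sh$ preserves
colimits and finite limits. By Lemma~\ref{grafts}(2), locally surjective maps
are closed under $\kappa$-small products. Since diagonals commute with products,
the same holds for local equivalences. So $\sh$ preserves $\kappa$-small
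products, and hence $\kappa$-small limits.

Let $p:A\to X$ be tame, and let $B$ be an object over $A$. We must show that
$F\Pi_pB\to\Pi_{Fp}FB$ is an equivalence. Both sides are stable under pullback,
and the objects $Fh^L$ cover $FX$. So we may assume that $X=h^L$. Then $A$ is a
$\kappa$-small colimit of representables, and both sides turn this colimit into
a limit. So we may also assume that $A=h^{L'}$.

Put $c:=(L,\emptyset)$ and $d:=(L',\emptyset)$, and let $r:h^d\to h^c$ be
$\rho p$. The functor $\Pi_r$ is precomposition with $e\mapsto e+_cd$. This
pushout changes only the linear relation of $e$, so $\rho\Pi_pB\simeq\Pi_r\rho
B$. For the same reason, Lemma~\ref{grafts}(3) shows that $\Pi_r$ preserves
locally surjective maps. It preserves limits, and hence also local equivalences.

For any $Y$ over $h^d$, the map $Y\to h^d\times_{\sh h^d}\sh Y$ is a local
equivalence. Therefore so is
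\[\Pi_rY\longrightarrow\Pi_r\big(h^d\times_{\sh h^d}\sh Y\big)
  \simeq h^c\times_{\sh h^c}\Pi_{\sh r}\,\sh Y.\]
The equivalence holds because a map from $Z$ into either side, over $h^c$,
amounts to a map $\sh Z\times_{\sh h^c}\sh h^d\to\sh Y$ over $\sh h^d$. Applying
$\sh$, with $Y:=\rho B$, finishes the proof.
\end{proof}

\subsection{The universe}

We now use the type theory of $\E$. A node $c$ \emph{forces} a proposition if
the proposition holds over $\sh h^c$. An existential statement or a disjunction
is forced exactly when it has a witness after some graft. By
Lemma~\ref{grafts}(4), plain nodes have two special properties.
\begin{itemize}
\item[(P1)] An existential statement or disjunction which is forced at a plain
node has a witness at that node.
\item[(P2)] Evaluation at a plain node inverts local equivalences. In
particular, $(FX)(L,\emptyset)\simeq X(L)$.
\end{itemize}

Let $\mathbf S$ be the sheaf associated to $(L,S,s)\mapsto S$, and let $u$ be
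the proposition that $\mathbf S$ is inhabited. A node forces $u$ if and only if
it is not plain. Choose one of Shulman's universes, $\mathcal U$, which is large
enough to classify $\mathbf S$ and $F\widetilde{\mathcal T}\to F\mathcal T$.

The object of equivalences between tame families is built from finite limits and
dependent products along tame maps. So $F\widetilde{\mathcal T}\to F\mathcal T$
is univalent, by Proposition~\ref{preserve}. Its classifying map
$F\mathcal T\to\mathcal U$ is therefore an embedding. We write $\tame(A)$ for
the corresponding mere predicate on $\mathcal U$. By (P2), a tame type at a
plain node $(L,\emptyset)$ has the form $FA_0$, with $A_0$ bounded over $h^L$.

\begin{lemma}\label{tameclosed}
In $\E$, the tame types include $0$, $1$ and $\mathbb N$, and are closed under
$\Sigma$, $\Pi$, $+$, identity types, W-types, pushouts and truncations.
\end{lemma}
\begin{proof}
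For each type former, let $X$ be the object of its tame inputs in $\B$. For
example, for $\Sigma$, $\Pi$ and $W$ it is $\sum_{A:\mathcal T}(A\to\mathcal
T)$. In every case $X$ is built using only finite limits, sums, and dependent
products along tame maps. So $FX$ is the object of tame inputs in $\E$.

Tameness of the output is a mere proposition, so it can be checked over the
objects $Fh^L$ which cover $FX$. There the input is the image under $F$ of
bounded data over $h^L$. The output in $\B$ is bounded, by Lemma~\ref{bounded}.
It remains to see that $F$ preserves the type former. Truncations are preserved
by any left exact left adjoint. For W-types, $F$ commutes with the polynomial
functor and with colimits, and so preserves the convergent initial chain. The
other cases are immediate from Proposition~\ref{preserve}.
\end{proof}

\begin{lemma}\label{frobenius}
In $\E$, for every tame type $A$ and every mere predicate $C$ on $A$,
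\[\Big(\prod_{a:A}(C\,a\vee u)\Big)\to\Big(\prod_{a:A}C\,a\Big)\vee u.\]
\end{lemma}
\begin{proof}
Suppose that a node forces the hypotheses. If it is not plain, it forces $u$. If
it is plain, then $A=FA_0$. Each map $h^{L'}\to A_0$ gives an element $a$ of $A$
at the plain node $(L',\emptyset)$. This node forces $C\,a\vee u$ and does not
force $u$, so it forces $C\,a$, by (P1). These elements cover $A$.
\end{proof}

\begin{definition}
In $\E$, we define
\[U:=\sum_{A:\mathcal U}\big(\tame(A)\vee u\big).\]
\end{definition}

\begin{proposition}\label{model}
With $U$ as the first universe, followed by Shulman's universes above
$\mathcal U$, the $\infty$-topos $\E$ is a model of predicative homotopy type
theory. It satisfies countable choice.
\end{proposition}
\begin{proof}
The universe $U$ is univalent, being a subtype of $\mathcal U$. Suppose that
$A:U$ and $B:A\to U$. By Lemma~\ref{frobenius}, either $u$ holds, or $A$ and all
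the $B\,a$ are tame. In the first case $U$ is all of $\mathcal U$. In the second
case Lemma~\ref{tameclosed} applies. So $U$ is closed under $\Sigma$, $\Pi$ and
$W$. The other type formers take finitely many types as input, and the same case
distinction works directly.

If a node forces that each type $Y_k$ in a sequence is merely inhabited, then
each $Y_k$ has an element after some graft. By Lemma~\ref{grafts}(2), a single
graft serves all $k$. So the node forces that $\prod_{k:\mathbb N}Y_k$ is merely
inhabited.
\end{proof}

\subsection{Independence}

\begin{proposition}\label{failure}
The model of Proposition~\ref{model} does not satisfy $\mathtt{(GS)}$.
\end{proposition}
\begin{proof}
The functors $(G,R)\mapsto G$ and $(G,R)\mapsto R$ on $\D$ are representable.
Applying $F$ to them gives a small linear relation $(\mathbf G,\mathbf R)$ in
$\E$. The image of $s:\mathbf S\to\mathbf G$ is serial, since a single child can
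be grafted onto any element of $S$. If $u$ holds, this image is small.

Let $L_0:=(\mathbb Z,0)$, and consider the nodes
\[c_0:=(L_0,\emptyset)\quad\longrightarrow\quad
  c_1:=(L_0,\{*\},\ *\mapsto1).\]
Assume $\mathtt{(GS)}$. By (P1), there is at $c_0$ a greatest small serial
subset $Z$ of $\mathbf G$. The proposition $1\in Z$ is small, and hence tame, by
(P1). So it has the form $FA$, for some $A$ over $h^{L_0}$.

\textbf{Step 1.} The node $c_1$ forces $u$. Hence it forces that $Z$ contains
the image of $s$, and in particular that $1\in Z$. By local surjectivity, there
is a graft $c_1\to c_1[N]$, with linear relation $L=(G,R)$, such that $A$ has a
point over $L_0\to L$. Thus $h^L\to h^{L_0}$ factors through $A$. Applying $F$,
we find that the \emph{plain} node $(L,\emptyset)$ also forces $1\in Z$.

\textbf{Step 2.} The node $(L,\emptyset)$ forces that $Z$ is serial. By (P1) and
(P2), we can choose in the metatheory a sequence $g_0,g_1,\dots$ in $G$, such
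that $g_0=s\,{*}$ and $(g_k,g_{k+1})\in R$ for all $k$.

The group $G$ is free on $\{*\}\sqcup N$. Write $g(w)$ for the coefficient of
$w$ in $g$. For all $(g,g')\in R$ and all $w$ we have
\[g(w)=\sum_{\parent y=w}g'(y),\]
since this equation is linear and holds for the generators of $R$. So if
$g_k(w)\neq0$, then $w$ has a child $y$ with $g_{k+1}(y)\neq0$. Starting from
$g_0(*)=1$, we obtain an infinite branch in $N$. This contradicts the definition
of a forest.
\end{proof}

\begin{theorem}\label{independence}
For every $n$, the existence of a terminal coalgebra for $P^n$ is independent of
predicative homotopy type theory with countable choice.
\end{theorem}
\begin{proof}
It is not provable, by Propositions~\ref{gs}, \ref{model} and~\ref{failure}. The
model in spaces satisfies resizing and countable choice, so it is not refutable,
by Theorem~\ref{terminal}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{gs} uses terminality only with respect to small
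coalgebras, and assumes nothing about the size of the identity types of $T$. So
even this weak form of terminality is unprovable. The contrast with $P^\infty$
is sharp: the non-wellfounded multisets exist predicatively, but no finite bound
on the homotopy level of occurrences admits a predicative construction of the
terminal coalgebra. We do not claim that the existence of such a coalgebra
implies resizing.
\end{remark}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aczel, P. (1978). The type theoretic interpretation of constructive set theory.
\emph{Logic Colloquium '77}. North-Holland.

Aczel, P. (1988). \emph{Non-Well-Founded Sets}. CSLI Lecture Notes 14.

Aczel, P. and N. Mendler (1989). A final coalgebra theorem. \emph{Category
Theory and Computer Science}, LNCS 389.

Ahrens, B., P. Capriotti and R. Spadotti (2015). Non-wellfounded trees in
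homotopy type theory. \emph{TLCA 2015}. arXiv:1504.02949.

van den Berg, B. (2013). Non-deterministic inductive definitions. \emph{Archive
for Mathematical Logic} 52. arXiv:1104.2744.

Buchholtz, U., F. van Doorn and E. Rijke (2018). Higher groups in homotopy type
theory. \emph{LICS 2018}.

Christensen, J. D. (2024). Non-accessible localizations. \emph{Journal of
Topology} 17.

D'Agostino, G. and A. Visser (2002). Finality regained: a coalgebraic study of
Scott-sets and multisets. \emph{Archive for Mathematical Logic} 41.

Day, B. and S. Lack (2007). Limits of small functors. \emph{Journal of Pure and
Applied Algebra} 210.

Gylterud, H. R. (2016). Multisets in type theory. Preprint. Published in
\emph{Mathematical Proceedings of the Cambridge Philosophical Society} 169
(2020).

Gylterud, H. R. (2018). From multisets to sets in homotopy type theory.
\emph{Journal of Symbolic Logic} 83. arXiv:1612.05468.

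Gylterud, H. R. and E. Stenholm (2026). Univalent material set theory.
\emph{Annals of Pure and Applied Logic}.

Gylterud, H. R., E. Stenholm and N. Veltri (2026). Terminal coalgebras and
non-wellfounded sets in homotopy type theory. \emph{Logical Methods in Computer
Science} 22(2). arXiv:2001.06696.

Jech, T. (1973). \emph{The Axiom of Choice}. North-Holland.

Licata, D. and E. Finster (2014). Eilenberg--MacLane spaces in homotopy type
theory. \emph{CSL-LICS 2014}.

Lindstr\"om, I. (1989). A construction of non-well-founded sets within
Martin-L\"of's type theory. \emph{Journal of Symbolic Logic} 54.

Lubarsky, R. (2005). Independence results around constructive ZF. \emph{Annals
of Pure and Applied Logic} 132.

Lurie, J. (2009). \emph{Higher Topos Theory}. Princeton University Press.

Rijke, E. (2017). The join construction. arXiv:1701.07538.

Shulman, M. (2019). All $(\infty,1)$-toposes have strict univalent universes.
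arXiv:1904.07004.

The Univalent Foundations Program (2013). \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study.

Worrell, J. (2005). On the final sequence of a finitary set functor.
\emph{Theoretical Computer Science} 338.

\endgroup
\end{document}
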